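# Distributed distance sensitivity oracles with optimal preprocessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an exact distance sensitivity oracle for directed weighted graphs in the CONGEST model. It is built in $\tilde O(n)$ rounds, stores $O(n\log n)$ words per node, and answers any $k$ queries in $O(k+D)$ rounds. The best previous preprocessing bound for this query time was $\tilde O(n^{3/2})$, due to Manoharan and Ramachandran. We also show that near-linear preprocessing is a threshold. After $o(n/\log n)$ rounds of preprocessing, $k$ queries still require $\Omega(\sqrt{nk}/\log n)$ rounds on networks of logarithmic diameter. Up to logarithmic factors, that query time is achievable on such networks with no preprocessing.

## 1. Introduction

### The problem

Let $G=(V,E)$ be a directed graph with $n$ vertices and integer weights $w(e)\in[0,n^{O(1)}]$. Write $d(x,y)$ for the distance from $x$ to $y$, and $d(x,y,e)$ for this distance in $G-e$.

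We use the model of Manoharan and Ramachandran [MR25]. The communication network is the undirected graph underlying $G$. It is connected and has hop diameter $D$. In each round, every link carries one *word* of $O(\log n)$ bits in each direction. Local computation is free.

A *distance sensitivity oracle* (DSO) preprocesses $G$ and leaves a table at each node. It then receives a batch of $k$ queries $(x_i,y_i,e_i)$, each given to an endpoint of $e_i$. Node $y_i$ must learn $d(x_i,y_i,e_i)$. The arcs $e_i$ may differ, and queries do not change the communication network.

Logarithms are in base 2, and $\tilde O$ hides polylogarithmic factors. "With high probability" (w.h.p.) means with probability at least $1-n^{-C}$, for any desired constant $C$.

### Previous results

Sequential DSOs were developed in [DTCR08, BK08, BK09], culminating in $\tilde O(n|E|)$ preprocessing time and constant query time. To my knowledge, the best CONGEST bounds are the following results of [MR25].

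* There is a DSO with $\tilde O(n^{3/2})$ preprocessing rounds and $O(k+D)$ query rounds.
* There is a DSO with $\tilde O(n)$ preprocessing rounds and $\tilde O(k\sqrt n+D)$ query rounds. Both oracles store $\tilde O(n)$ words per node.
* Query time $O(kt+D)$, with $t=o(\sqrt n/\log n)$, requires $\tilde\Omega(n/t)$ preprocessing rounds.
* Without preprocessing, $k$ queries require $\tilde\Omega(\sqrt{nk})$ rounds. They can be answered in $\tilde O(\sqrt{nk}+D)$ rounds if $n^{1/3}\le k\le n$, all failed arcs coincide, and either the graph is unweighted or $(1+\varepsilon)$-approximate answers suffice.

The first open problem of [MR25] is to close the gap between $\tilde\Omega(n)$ and $\tilde O(n^{3/2})$ for query time $O(k+D)$. Related work treats a single fixed pair $x,y$ [MR24, CCD+25] and the PRAM model [MR25b].

### New results

**Theorem 1.** *There is a DSO for directed weighted graphs with the following properties.*

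1. *Preprocessing takes $O(n\log^6 n)$ rounds w.h.p.*
2. *Each node stores a table of $O(n\log n)$ words.*
3. *Every batch of $k$ queries is answered in $O(k+D)$ rounds, and the answers are always correct.*

*Moreover, $d(x,y,e)$ is the minimum of two numbers, one computed by $x$ and one by $y$, each from the query and its own table. The same bounds hold for vertex failures and for undirected graphs.*

**Theorem 2.** *There is a constant $\gamma>0$ such that the following holds for all large $n$ and all $1\le k\le n$. Suppose a DSO for unweighted digraphs with $D=O(\log n)$ uses $P$ preprocessing rounds, and answers any batch of $k$ queries in $Q$ rounds with probability at least $1-1/n$. Then*
$$P\ge \gamma\,\frac{n}{\log n}\qquad\text{or}\qquad Q\ge\gamma\,\frac{\sqrt{nk}}{\log n}.$$
*This holds even if all failed arcs coincide, all nodes know the queries, and the oracle need only distinguish finite from infinite distances.*

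Thus for **every** $1\le t=o(\sqrt n/\log n)$, the optimal preprocessing time for query time $O(kt+D)$ is $\tilde\Theta(n)$. Theorem 1 lowers the upper bound from $\tilde O(n^{3/2})$, and Theorem 2 with $k=1$ raises the lower bound from $\tilde\Omega(n/t)$.

The query bound in Theorem 2 is also tight up to logarithmic factors. We show this by combining known shortest path techniques.

**Theorem 3.** *Without preprocessing, any $k\le n$ queries in a directed weighted graph can be answered exactly in $\tilde O(\sqrt{n(k+D)})$ rounds w.h.p. The failed arcs may differ.*

### Method

The obstacle identified in [MR25] is that the oracle of [BK09] finds "bottleneck" failures by binary searches over data held at different nodes. We avoid bottlenecks altogether. For each source $a$, one shortest path computation in an auxiliary graph accounts for all detours that start at $a$ (Section 2). This graph embeds in the network with logarithmic congestion (Section 3). All sources can therefore be processed together (Sections 4 and 5).

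Three earlier ideas are used in Section 2. Bernstein and Karger [BK08, BK09] observed that the cost of avoiding a whole subpath can be replaced by the cost of its worst single failure, and we use a value between the two. Our auxiliary graph resembles the labelling rule in Suurballe and Tarjan's algorithm for disjoint paths [ST84]. Indexing path prefixes by powers of two goes back to [DTCR08].

## 2. A formula for replacement distances

In Sections 2 and 3 we assume that weights are positive and shortest paths in $G$ are unique. Section 5 removes this assumption.

Let $\pi(x,y)$ be the shortest $x$–$y$ path, and let $\operatorname{hop}(x,y)$ be its number of arcs. Every subpath of $\pi(x,y)$ is the shortest path between its endpoints. The minimum of an empty set is $\infty$.

### 2.1 The detours from one source

Fix a source $a$, and let $T$ be its shortest path tree, spanning the vertices reachable from $a$. Every vertex counts as its own ancestor. If $z$ is an ancestor of $p$, write $T[z,p]$ for the tree path from $z$ to $p$. For $p,q\in V(T)$, define
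$$A(p,q)=V\big(T[z,p]\big),\qquad\text{where } z \text{ is the lowest common ancestor of } p \text{ and } q .$$

For an arc $(p,q)$ with $p\in V(T)$, define the reduced weight
$$\bar w(p,q)=d(a,p)+w(p,q)-d(a,q)\ \ge 0 .$$
An $a$–$b$ path $R$ has reduced weight $\bar w(R)=w(R)-d(a,b)$.

**Definition.** The multigraph $J_a$ has vertex set $V(T)$. For every non-tree arc $(p,q)$ with $p\in V(T)$ and every $t\in A(p,q)$, it has an arc $t\to q$ of weight $\bar w(p,q)$. Let $\mu(a,b)$ be the distance from $a$ to $b$ in $J_a$.

**Lemma 4.** *Let $b\in V(T)$.*

*(i) For every $e\in E$, we have $d(a,b,e)\le d(a,b)+\mu(a,b)$.*

*(ii) If an $a$–$b$ path $R$ shares no arc with $\pi(a,b)$, then $d(a,b)+\mu(a,b)\le w(R)$.*

*Proof.* (i) Put $\Delta(v)=d(a,v,e)-d(a,v)\in[0,\infty]$. Since $\Delta(a)=0$, it suffices to show that
$$\Delta(q)\le \Delta(t)+\bar w(p,q)$$
for each non-tree arc $(p,q)$ and each $t\in A(p,q)$.

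If $e\notin\pi(a,q)$, then $\Delta(q)=0$ and we are done. Suppose $e\in\pi(a,q)$. Then $e$ is a tree arc, so $e\ne(p,q)$. Also $e\notin T[t,p]$, because the tree path from the lowest common ancestor down to $p$ shares no arc with $\pi(a,q)$. Therefore
$$d(a,q,e)\le d(a,t,e)+\big(d(a,p)-d(a,t)\big)+w(p,q).$$
Subtracting $d(a,q)$ gives the required inequality.

(ii) We prove $\mu(a,b)\le\bar w(R)$ by induction on the number of arcs of $R$. The case of no arcs is trivial. Otherwise let $(p,b)$ be the last arc of $R$. It is a non-tree arc, since a tree arc entering $b$ lies on $\pi(a,b)$.

Let $z$ be the lowest common ancestor of $p$ and $b$. Let $t$ be the first vertex of $R$ in $A(p,b)$. It occurs no later than $p$, so the prefix $R'$ of $R$ ending at $t$ has fewer arcs than $R$.

The path $\pi(a,t)$ consists of $T[a,z]$ followed by $T[z,t]$. The prefix $R'$ uses no arc of $T[a,z]$, which is part of $\pi(a,b)$. It uses no arc of $T[z,t]$ either, since the tail of such an arc would be an earlier vertex of $R$ in $A(p,b)$. By induction, $\mu(a,t)\le\bar w(R')$. Using the arc $t\to b$ of $J_a$ and the nonnegativity of reduced weights,
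$$\mu(a,b)\le\bar w(R')+\bar w(p,b)\le\bar w(R).\qquad\square$$

### 2.2 The tables

For $y$ reachable from $a$ and $0\le j\le\lfloor\log n\rfloor$, define
$$F_j(a,y)=\min\{\mu(a,b):\ b\in\pi(a,y),\ \operatorname{hop}(a,b)\ge 2^j\}.$$
For each $a$ that reaches $y$, node $y$ stores:

* the distance $d(a,y)$;
* the second vertex of $\pi(a,y)$, if $a\ne y$;
* all the values $F_j(a,y)$.

It also stores the same data for the reversed graph $G^{\rm rev}$. This is $O(n\log n)$ words in total.

By following the stored second vertices, $y$ can reconstruct $\pi(x,y)$ for every $x$. In particular, it can test whether $e\in\pi(x,y)$. If not, or if $y$ is unreachable from $x$, then $d(x,y,e)=d(x,y)$.

For $e=(u,v)\in\pi(x,y)$, node $y$ can compute
$$U(x,y,e)=d(x,y)+\min\{F_j(a,y):\ a\in\pi(x,u),\ 2^j\ge\operatorname{hop}(a,v)\}.$$
Let $U'(x,y,e)$ be the same quantity in $G^{\rm rev}$ for source $y$, target $x$ and arc $(v,u)$. Node $x$ can compute $U'$ from its own table.

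**Proposition 5.** *If $e\in\pi(x,y)$, then $d(x,y,e)=\min\{U(x,y,e),\,U'(x,y,e)\}$.*

*Proof.* Let $e=(u,v)$. A finite term $F_j(a,y)$ in the definition of $U$ equals $\mu(a,b)$ for some $b\in\pi(a,y)$ with $\operatorname{hop}(a,b)\ge2^j\ge\operatorname{hop}(a,v)$. So $b\in\pi(v,y)$, and both $\pi(x,a)$ and $\pi(b,y)$ avoid $e$. By Lemma 4(i),
$$d(x,y,e)\le d(x,a)+d(a,b,e)+d(b,y)\le d(x,y)+\mu(a,b).$$
Hence $d(x,y,e)\le U$. By symmetry, $d(x,y,e)\le U'$.

For the converse, we may assume that $d(x,y,e)<\infty$. Let $S$ be a shortest $x$–$y$ path in $G-e$. Let $b$ be the first vertex of $S$ on $\pi(v,y)$, and let $a$ be the last vertex of $S$ before $b$ that lies on $\pi(x,u)$. Let $R$ be the part of $S$ from $a$ to $b$.

No interior vertex of $R$ lies on $\pi(x,y)$. So $R$ could share an arc with $\pi(a,b)$ only by being the single arc $e$, which is impossible. Lemma 4(ii) gives
$$d(x,y,e)\ \ge\ d(x,a)+w(R)+d(b,y)\ \ge\ d(x,y)+\mu(a,b).\tag{1}$$
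Applying the same lemma to the reversal of $R$ shows that (1) also holds with $\mu^{\rm rev}(b,a)$ in place of $\mu(a,b)$.

Choose $j$ with $2^j\le\operatorname{hop}(a,b)<2^{j+1}$. Then
$$\operatorname{hop}(a,v)+\operatorname{hop}(u,b)=\operatorname{hop}(a,b)+1\le2^{j+1},$$
so one of the two terms on the left is at most $2^j$.

If $\operatorname{hop}(a,v)\le2^j$, then $F_j(a,y)$ occurs in the definition of $U$, and $F_j(a,y)\le\mu(a,b)$. By (1), $U\le d(x,y,e)$.

If $\operatorname{hop}(u,b)\le2^j$, then $F^{\rm rev}_j(b,x)$ occurs in the definition of $U'$, and $F^{\rm rev}_j(b,x)\le\mu^{\rm rev}(b,a)$. So $U'\le d(x,y,e)$. $\square$

## 3. Embedding $J_a$ in the network

An arc of $J_a$ may join nodes that are far apart in the network. We replace $J_a$ by a graph $H_a$ that the network can simulate.

Take a centroid decomposition of $T$, viewed as an undirected tree. The only *piece* at level 0 is $T$. In each piece $C$, choose a *centroid* $c$, that is, a vertex whose removal leaves components of size at most $|C|/2$. These components are pieces of the next level. There are $O(\log n)$ levels, and the pieces of one level are disjoint.

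**Vertices of $H_a$.** The *original* vertices are those of $T$. For each piece $C$ with centroid $c$ and each $v\in C$, there are also *auxiliary* vertices $\langle v,c\rangle$ and $\langle c,v\rangle$. These two coincide when $v=c$. Node $v$ hosts $v$, $\langle v,c\rangle$ and $\langle c,v\rangle$.

**Arcs into auxiliary vertices.** All these arcs have weight zero. For each piece $C$ with centroid $c$, add $c\to\langle c,c\rangle$. For $v\in C\setminus\{c\}$, let $v'$ be the tree neighbour of $v$ in the direction of $c$, and add arcs as follows.

| Case | In-neighbours of $\langle v,c\rangle$ | In-neighbours of $\langle c,v\rangle$ |
|---|---|---|
| $v'$ is the parent of $v$ | $v$ and $\langle v',c\rangle$ | $\langle c,v'\rangle$ |
| $v'$ is a child of $v$ | $v$ | $v$ and $\langle c,v'\rangle$ |

**Arcs into original vertices.** For each non-tree arc $(p,q)$ with $p\in V(T)$, let $c$ be the centroid of the smallest piece containing both $p$ and $q$. Add the arc $\langle p,c\rangle\to q$ with weight $\bar w(p,q)$. If $c$ is an ancestor of $p$, also add $\langle c,q\rangle\to q$ with the same weight.

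**Lemma 6.** *The distance from $a$ to any original vertex $b$ in $H_a$ is $\mu(a,b)$. The graph $H_a$ has $O(n\log n)$ vertices. The ends of each arc are hosted at equal or adjacent nodes, and each link carries $O(\log n)$ arcs. Given $T$ and the distances $d(a,\cdot)$, the nodes can construct $H_a$ in $O(n\log n)$ rounds with $O(\log n)$ messages per link.*

*Proof.* **Distances.** We have $A(c,c)=\{c\}$. If $v'$ is the parent of $v$, then $v$ is not an ancestor of $c$, and
$$A(v,c)=\{v\}\cup A(v',c),\qquad A(c,v)=A(c,v').$$
If $v'$ is a child of $v$, then $v$ is an ancestor of $c$, and
$$A(v,c)=\{v\},\qquad A(c,v)=\{v\}\cup A(c,v').$$
These identities match the table. Induction on the tree distance from $v$ to $c$ now shows that an original vertex $t$ reaches an auxiliary vertex $\langle r,s\rangle$ through auxiliary vertices alone if and only if $t\in A(r,s)$. Every such path has weight zero.

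Consider a non-tree arc $(p,q)$ and its centroid $c$. The vertex $c$ lies on the tree path between $p$ and $q$, since otherwise a smaller piece would contain both. Let $z$ be the lowest common ancestor of $p$ and $q$.

* If $c$ is an ancestor of $p$, then $c\in T[z,p]$, and $A(p,q)=A(p,c)\cup A(c,q)$.
* Otherwise $c\in T[z,q]$ and $c\ne z$, so $A(p,q)=A(p,c)$.

It follows that the segments of $H_a$ between consecutive original vertices realize exactly the arcs of $J_a$, with the same weights. So distances between original vertices agree in the two graphs.

**Size.** Each vertex and each tree link belongs to at most one piece per level. A tree link carries at most two arcs from the table for each such piece. A non-tree arc $(p,q)$ contributes one arc across the link $\{p,q\}$, and possibly one arc internal to node $q$.

**Construction.** Process the levels in order, and the pieces of one level in parallel. In each piece, compute subtree sizes by a convergecast and send the total size back down. Choose as $c$ the deepest vertex whose subtree within the piece contains more than half of the piece. This vertex is a centroid, and it recognizes itself from its own subtree size and those of its children.

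The centroid floods its identifier through the piece, together with a bit that stays 1 as long as the message moves from parent to child. Each $v$ thereby learns $c$, the neighbour $v'$, and whether $c$ is an ancestor of $v$. One level takes $O(n)$ rounds and $O(1)$ messages per link.

Finally, neighbours exchange these $O(\log n)$ words and their distances from $a$. The centroid for an arc $(p,q)$ is the last common entry in the centroid lists of $p$ and $q$. Each node now knows all arcs incident to the vertices it hosts. $\square$

## 4. Directed shortest paths with low congestion

Ghaffari and Trygub [GT24] compute single-source shortest paths in $\tilde O(n)$ rounds with polylogarithmic congestion. Their paper is formulated for undirected graphs, whereas $H_a$ is directed, so we prove the version we need. The ideas in this section are known: rounding [KS97, Nan14], smoothing of approximate distances [RHM+23], and reweighting by potentials [KS97].

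Let $H$ be a digraph with at most $N$ vertices and nonnegative weights $w$, whose arcs serve as two-way links. In this section $d$ denotes distance in $H$. Given labels $\lambda(v)\in[0,\infty]$, put
$$g(v)=\min_u\big(\lambda(u)+d(u,v)\big).$$

**Problem APPROX$(\varepsilon)$.** All labels lie in $[0,\Lambda]$, for a known $\Lambda>0$. Each vertex $v$ must compute a number in $[g(v),\,g(v)+\varepsilon\Lambda]$.

**Lemma 7 (timed flood).** *Let $\Lambda>0$, $0<\varepsilon\le1$ and an integer $h\ge1$ be known, and let the labels be arbitrary. In $O(h/\varepsilon)$ rounds, with at most one message per arc, each $v$ can compute a value $f(v)\ge g(v)$ such that*
$$f(v)\le\lambda(u)+w(R)+\varepsilon\Lambda$$
*for every $u$–$v$ path $R$ that has at most $h$ vertices and satisfies $\lambda(u)+w(R)\le\Lambda$.*

*Proof.* Put $\eta=\varepsilon\Lambda/h$. Vertex $v$ fires once, at time
$$\tau(v)=\min\Big\{\lceil\lambda(v)/\eta\rceil,\ \min_{(u,v)}\big(\tau(u)+\lfloor w(u,v)/\eta\rfloor+1\big)\Big\},$$
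and then notifies its out-neighbours. Every arc has delay at least 1, so notifications arrive in time. Stop after time $h/\varepsilon+h$. Output $f(v)=\eta\tau(v)$, or $\infty$ if $v$ has not fired.

All rounding is upward, so $f\ge g$. Along $R$ there are at most $h$ roundings, each by at most one time unit. Thus $v$ fires by time $(\lambda(u)+w(R))/\eta+h\le h/\varepsilon+h$, which gives the upper bound. $\square$

With $h=N$, Lemma 7 solves APPROX$(\varepsilon)$, because there $g(v)\le\lambda(v)\le\Lambda$.

**Lemma 8.** *Suppose the weights are integers in $[0,N^{O(1)}]$. Exact distances from a source $s$ can be computed deterministically by $O(\log^2N)$ successive calls to APPROX$(\varepsilon)$ with $\varepsilon=\Theta(1/\log N)$. Each call is on a subgraph of $H$ with new, polynomially bounded, nonnegative integer weights. Between calls, $O(1)$ words cross each arc.*

*Proof.* Let $Z=N^{O(1)}$ be an integer that exceeds $N$ and all finite distances. Set $\lambda(s)=0$, and $\lambda(v)=Z$ for $v\neq s$. Then $g(v)=\min\{d(s,v),Z\}$, so it suffices to compute $g$.

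**Reweighting.** We show below how to use $O(\log N)$ calls, for any integer labels in $[0,Z]$, to find an integer function $\theta$ with
$$g/2\le\theta\le\lambda,\qquad \theta(v)\le\theta(u)+w(u,v)\ \text{ for every arc }(u,v).\tag{2}$$
Given $\theta$, replace $\lambda$ by $\lambda-\theta$, and $w(u,v)$ by $w(u,v)+\theta(u)-\theta(v)$. Labels and weights remain nonnegative integers, and $g$ becomes $g-\theta\le g/2$.

After $\lfloor\log Z\rfloor+1$ repetitions, $g$ is zero. The original $g$ is then the sum of the functions $\theta$. The partial sums lie in $[0,Z]$, so the weights stay polynomially bounded.

**Finding $\theta$.** Choose an integer $K=\Theta(\log N)$ with $2^{K-1}\ge KZ$, and put $\delta_i=2^{K-1-i}$. We compute integer functions $\phi_0,\dots,\phi_K$ satisfying
$$Kg\le\phi_i\le K\lambda,\qquad \phi_i(v)\le\phi_i(u)+(K+i)\,d(u,v)+\delta_i\ \text{ for all }u,v.\tag{3}$$
The function $\phi_0=K\lambda$ satisfies (3). At the end $\delta_K=1/2$, so integrality gives $\phi_K(v)\le\phi_K(u)+2K\,d(u,v)$. Hence $\theta=\lceil\phi_K/(2K)\rceil$ satisfies (2).

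For the step from $i$ to $i+1$, put $\alpha=K+i+1\le2K$ and
$$\psi(v)=\min_u\big(\phi_i(u)+\alpha\,d(u,v)\big).$$
This is an integer function. By its definition and (3),
$$\psi\ge Kg,\qquad \phi_i-\delta_i\le\psi\le\phi_i,\qquad \psi(v)\le\psi(u)+\alpha\,d(u,v).$$
Consequently (3) holds at index $i+1$ for any integer function $\phi_{i+1}$ with
$$\psi\le\phi_{i+1}\le\min\{\phi_i,\ \psi+\delta_i/2\}.\tag{4}$$

To compute such a function, we first show that the path defining $\psi(v)$ stays within a narrow range of values of $\phi_i$. Let $u$ attain the minimum for $v$, and let $R$ be a shortest $u$–$v$ path. By (3),
$$\phi_i(u)+\alpha\,d(u,v)\le\phi_i(v)\le\phi_i(u)+(\alpha-1)\,d(u,v)+\delta_i,$$
so $d(u,v)\le\delta_i$. Each $z\in R$ has $\psi(z)=\phi_i(u)+\alpha\,d(u,z)$, since a smaller value would also improve $\psi(v)$. With $\omega=(2K+1)\delta_i$, it follows that
$$\phi_i(u)\le\psi(z)\le\phi_i(z)\le\psi(z)+\delta_i\le\phi_i(u)+\omega .$$
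Thus $R$ lies inside one of the sets
$$V_j=\{z:\ j\omega\le\phi_i(z)<(j+2)\omega\},\qquad j\in\mathbb Z.$$

The sets $V_j$ with $j$ even partition the vertices, and so do those with $j$ odd. Make one call to APPROX for each of the two partitions, as follows.

* Keep only the arcs inside a part, and multiply their weights by $\alpha$.
* Give $z\in V_j$ the label $\phi_i(z)-j\omega$.
* Use $\Lambda=2\omega$ and $\varepsilon=1/(8K+4)$, so that $\varepsilon\Lambda=\delta_i/2$.
* Add $j\omega$ to the output of each vertex of $V_j$.

To set up these calls, neighbours only need to exchange $\phi_i$. Both resulting estimates at $v$ are at least $\psi(v)$. For the partition that has $R$ inside one part, the estimate is at most $\psi(v)+\delta_i/2$. Let $\phi_{i+1}(v)$ be the floor of the minimum of $\phi_i(v)$ and the two estimates. Then (4) holds. $\square$

Lemmas 7 and 8 give the following.

**Corollary 9.** *Exact single-source distances in a digraph with at most $N$ vertices and integer weights in $[0,N^{O(1)}]$ can be computed deterministically in $O(N\log^3N)$ rounds, with $O(\log^2N)$ messages across each arc.*

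We also use two standard tools on the network of $G$. First, $M$ words held anywhere can be broadcast to all nodes in $O(M+D)$ rounds, and $M$ global minima can be computed within the same bound [Pel00]. The second tool is scheduling by random delays [LMR94, Gha15].

**Lemma 10.** *Suppose $M$ deterministic algorithms each run for at most $L$ rounds, and together send at most $B$ messages over any link. Let $M,L,B\le n^{O(1)}$ be known. Then w.h.p. all of them can be executed in $O(B+L\log n+M+D)$ rounds. A failure is detected by some node.*

*Proof.* A leader broadcasts $M$ independent uniform delays from $\{1,\dots,\lceil B/\log n\rceil\}$. In phase $t$, an algorithm with delay $\rho$ executes its round $t-\rho$. The load on one direction of a link in one phase is a sum of independent indicators with mean at most $\log n$. By Chernoff and union bounds, all loads are $O(\log n)$ w.h.p. Allot $O(\log n)$ rounds to each phase. Any overflow is noticed by the sender. $\square$

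## 5. Proof of Theorem 1

**Breaking ties.** Let $Y=n^{C+4}$. For each arc $e$, its tail picks $\rho(e)$ uniformly from $\{1,\dots,Y\}$ and tells its head. We use the positive weights
$$w'(e)=nY\,w(e)+\rho(e).$$
Every simple path has $\rho$-weight less than $nY$. So any finite distance in $G$ or $G-e$ is recovered from the perturbed distance by dividing by $nY$ and rounding down.

The isolation lemma [MVV87] states that a nonempty family of subsets of $E$ has a unique member of minimum $\rho$-weight with probability at least $1-|E|/Y$. Apply it to the simple $w$-shortest paths between each pair of vertices. By a union bound, all $w'$-shortest paths are unique with probability at least $1-n^{-C}$.

**The computation for one source $a$.** The following procedure is deterministic once $w'$ is fixed.

1. Compute $d(a,\cdot)$ by Corollary 9, and exchange the values between neighbours. Each reachable $v\neq a$ chooses and notifies a parent $u$ with $d(a,u)+w'(u,v)=d(a,v)$. If there are two candidates, it records a *tie*. Since weights are positive, shortest paths from $a$ are unique exactly when there is no tie.
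2. Construct $H_a$ by Lemma 6.
3. Run Corollary 9 on $H_a$ with source $a$. Each node $b$ learns $\mu(a,b)$.
4. Make one pass down $T$, in which each $y$ learns $\operatorname{hop}(a,y)$, the second vertex of $\pi(a,y)$, and all $F_j(a,y)$. If $\operatorname{hop}(a,y)<2^j$, then $F_j(a,y)=\infty$. Otherwise $F_j(a,y)=\min\{F_j(a,y'),\mu(a,y)\}$, where $y'$ is the parent of $y$.

Step 3 dominates the cost. There $N=O(n\log n)$, so it uses $O(n\log^4n)$ rounds on $H_a$, with $O(\log^2n)$ messages across each arc. Each link carries $O(\log n)$ arcs. The procedure therefore takes $O(n\log^5n)$ network rounds and sends $O(\log^3n)$ messages per link.

**All sources.** Run the procedure for all $n$ sources, in both $G$ and $G^{\rm rev}$. Apply Lemma 10 with
$$M=2n,\qquad L=O(n\log^5n),\qquad B=O(n\log^3n).$$
This takes $O(n\log^6n)$ rounds. In $O(D)$ more rounds, check whether any node saw a tie or a scheduling failure, and restart if so. The first attempt succeeds w.h.p., and a successful attempt always produces the correct tables of Section 2.2. All other data is discarded.

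**Queries.** Broadcast the $k$ queries. For each $i$ with $e_i\in\pi(x_i,y_i)$, node $x_i$ computes $U'(x_i,y_i,e_i)$ and broadcasts it, tagged with the query. Node $y_i$ computes $U(x_i,y_i,e_i)$ and takes the minimum, which is correct by Proposition 5. For every other query, $y_i$ uses $d(x_i,y_i)$. Finally it removes the perturbation. In total $O(k)$ words are broadcast, which takes $O(k+D)$ rounds.

**Vertex failures.** Split each vertex $z$ into a zero-weight arc $z^{\rm in}\to z^{\rm out}$, and replace each arc $(u,v)$ by $(u^{\rm out},v^{\rm in})$. Node $z$ simulates both of its copies, with constant overhead. The failure of $z$ becomes the failure of the arc $(z^{\rm in},z^{\rm out})$.

**Undirected graphs.** Replace each edge by two opposite arcs, and then perturb the weights. If $\pi(x,y)$ uses neither orientation of the failed edge, the answer is $d(x,y)$. Suppose it uses $(u,v)$. A shortest $x$–$y$ path avoiding this arc can reach $u$ only along $\pi(x,u)$, which does not contain $v$. So it also avoids $(v,u)$, and the query for the arc $(u,v)$ gives the answer. $\square$

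## 6. Proof of Theorem 2

We use the network of Das Sarma et al. [DHK+12], with sources and sinks attached as in [MR25]. There are two new points. We attach $\Theta(n)$ source–sink pairs regardless of $k$, so that one preprocessing must serve many batches. We also simulate the preprocessing across a fixed cut, and each batch across a moving cut.

**The graph.** Let $r=\lfloor n/8\rfloor$. Let $\ell$ be the power of two with
$$\sqrt{nk}/\log n\le\ell<2\sqrt{nk}/\log n,$$
and let $q=\lfloor n/(4\ell)\rfloor$. Since $k\le n$, we have $q=\Theta(\sqrt{n/k}\,\log n)$, and in particular $q=\Omega(\log n)$.

Alice holds $X\in\{0,1\}^{r\times q}$ and Bob holds $Y\in\{0,1\}^{r\times q}$. They must decide whether $X_{ij}=Y_{ij}=1$ for some $i,j$. This is set disjointness. With public randomness and error at most $1/3$, it requires $\Omega(rq)=\Omega(nq)$ bits of communication [KS92, Raz92].

The graph consists of:

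* $q$ directed paths $v_{j,1}\to\dots\to v_{j,\ell}$, for $1\le j\le q$;
* a complete binary tree with leaves $u_1,\dots,u_\ell$ from left to right, with arcs directed towards the root;
* all arcs $v_{j,t}\to u_t$;
* vertices $a_i,b_i$ for $1\le i\le r$, with arcs $a_i\to u_1$ and $b_i\to u_\ell$;
* an arc $a_i\to v_{j,1}$ whenever $X_{ij}=1$, and an arc $v_{j,\ell}\to b_i$ whenever $Y_{ij}=1$.

For large $n$ this uses $q\ell+2\ell-1+2r\le n$ vertices. Add padding vertices, each with an arc to $u_1$, to reach exactly $n$. Every vertex is in the tree or adjacent to it, so $D=O(\log n)$.

Fix a tree arc $e^*$. No arc leaves the tree. Hence $d(a_i,b_i,e^*)$ is finite exactly when $X_{ij}=Y_{ij}=1$ for some $j$. Divide the $r$ queries $(a_i,b_i,e^*)$ into $\lceil r/k\rceil=O(n/k)$ fixed batches, padding the last one with arbitrary queries for $e^*$.

**Columns.** Put $v_{j,t}$ in column $t$. Put a tree vertex in column $t$ if its leftmost leaf is $u_t$. The vertices $a_i$ and the padding go in column $0$, and the vertices $b_i$ go in column $\ell+1$. We use three facts.

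1. The input $X$ affects only links between columns $0$ and $1$. The input $Y$ affects only links between columns $\ell$ and $\ell+1$.
2. Every non-tree link joins equal or consecutive columns.
3. For each $t$, at most $\log\ell$ tree links join a column $\le t$ to a column $>t$. Such a link joins a common ancestor of $u_t$ and $u_{t+1}$ to its right child, and there is at most one such ancestor at each depth.

**Simulating the preprocessing.** Alice simulates the columns $\le\ell-1$, and Bob simulates the columns $\ge2$. They use public randomness for the nodes' random bits. By fact 1, each player knows the required initial states.

In each round, each player sends the other the messages that enter the other's region. These cross at most $q+\log\ell=O(q)$ links. The whole preprocessing costs $O(Pq\log n)$ bits. Both players save the resulting states.

**Simulating a batch.** Assume $Q\le\ell/2$, since otherwise the theorem holds for any $\gamma\le1/2$. Start from the saved states. We maintain the following invariant: after $t$ rounds, Alice knows the states in columns $\le\ell-1-t$, and Bob knows the states in columns $\ge2+t$.

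Let $t<Q$. To advance one round, Alice lacks only the messages sent from columns $\ge\ell-t$ to columns $\le\ell-2-t$. By facts 2 and 3, there are at most $\log\ell$ of these. Bob knows them, because $\ell-t\ge2+t$. Symmetrically, Bob lacks at most $\log\ell$ messages, all of which Alice knows.

A batch thus costs $O(Q\log^2n)$ bits. At its end, Bob knows the outputs of all the vertices $b_i$.

**Conclusion.** The players simulate the preprocessing once, and then simulate every batch from the saved states. There are at most $n/8$ batches, so all answers are correct with probability at least $7/8$. Bob can then decide disjointness. Therefore
$$Pq\log n+\frac nk\,Q\log^2n=\Omega(nq).$$
Dividing by $nq$ and using $q=\Theta(\sqrt{n/k}\,\log n)$ gives
$$\frac{P\log n}{n}+\frac{Q\log n}{\sqrt{nk}}=\Omega(1).$$
One of the two terms is therefore bounded below by a positive constant. $\square$

## 7. Proof of Theorem 3

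We use the sampled skeleton method, as in the single-source algorithm of Forster and Nanongkai [FN18], and pipeline it over $k$ instances.

Broadcast the queries. Run Lemma 8 in lockstep on the $k$ graphs $G-e_i$, with sources $x_i$. The exchanges between calls cost $\tilde O(k)$ rounds in total. Put $h=\lceil\sqrt{n(k+D)}\rceil$, so that $k,D\le h=O(n)$. It remains to solve $k$ simultaneous instances of APPROX$(\varepsilon)$, with $\varepsilon=\Theta(1/\log n)$, in $\tilde O(h)$ rounds. Below, $d$, $\lambda$, $\Lambda$ and $g$ refer to the instance under consideration.

**Sampling.** For each instance and each vertex $v$, fix a simple path $R_v$ that attains $g(v)$. Using fresh randomness, put each vertex into a set $S$ independently with probability $\Theta(\log n/h)$, and broadcast $S$. W.h.p. $|S|=\tilde O(n/h)$, and every $h-1$ consecutive vertices of every fixed path include a vertex of $S$.

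Cut $R_v$ at its vertices in $S$. This gives at most $n$ segments, each with at most $h$ vertices. Every segment after the first starts in $S$.

**Floods.** For each instance, run the following copies of Lemma 7, with parameters $h$ and $\varepsilon'=\varepsilon/4$.

* One copy has labels $\lambda$ and bound $\Lambda$. Call its output $f$.
* For each $s\in S$ and $0\le j\le\lceil\log n\rceil$, one copy has label $0$ at $s$, label $\infty$ elsewhere, and bound $\Lambda2^{-j}$. Let $\tilde d(s,v)$ be the minimum over $j$ of the outputs at $v$.

We have $f\ge g$ and $\tilde d\ge d$. Suppose a segment from $s\in S$ to a vertex $z$ has weight $\sigma\le\Lambda$. The copy with the smallest bound that is at least $\sigma$ gives
$$\tilde d(s,z)\le\sigma+\varepsilon'(2\sigma+\Lambda/n).$$
By Lemma 10, all floods for all instances take $\tilde O(kn/h+h+D)=\tilde O(h)$ rounds.

**Combining the segments.** Let $\tilde g(v)$ be the minimum of $f(v)$ and all sums
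$$f(s_1)+\tilde d(s_1,s_2)+\dots+\tilde d(s_t,v),\qquad t\ge1,\quad s_1,\dots,s_t\in S .$$
Then $\tilde g\ge g$. Along $R_v$, the first segment contributes error at most $\varepsilon'\Lambda$. The other segments contribute at most $\varepsilon'(2\Lambda+\Lambda)$ in total. So $\tilde g\le g+\varepsilon\Lambda$.

Compute $\tilde g$ by Dijkstra's algorithm. Each $v$ starts with the value $f(v)$. Repeat the following $|S|$ times: find the unsettled $s\in S$ of minimum value, settle it, broadcast its identifier and value, and let every $v$ update its own value using $\tilde d(s,v)$. All values are multiples of a common unit and fit in $O(1)$ words.

One such step for all $k$ instances takes $O(k+D)$ rounds. The total is $\tilde O((k+D)n/h)=\tilde O(h)$ rounds. $\square$
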